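# The Existential Theory of the Reals with Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bläser, Dörfler, Liśkiewicz, and van der Zander [ISAAC 2024] identify the class succ-∃ℝ with nondeterministic exponential time on real RAMs. They also show that their problems fall into PSPACE when only polynomially many real variables are available. A verifier in an interactive proof sees only polynomially many reals too. We show that it nevertheless reaches the exponential classes.

We obtain three results. Firstly, succ-∃ℝ is exactly the class of languages with real two-prover proofs, even if the second prover sends just one number. Secondly, a single prover sending reals can prove every statement in NEXP. For additive verifiers, and for verifiers that are linear in the prover's messages, we determine the power of one prover exactly, also on real inputs. In these models the analogue of Shamir's theorem reads IP = NEXP. Thirdly, placing real quantifiers under summation operators gives a problem that is NEXP-hard to approximate, without variable indexing or multiplication.

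## 1 Introduction

The class $\exists\mathbb R$ consists of the problems that reduce to the existential theory of the reals, ETR. Equivalently, their positive instances have proofs made of real numbers that a real RAM checks in polynomial time [7]. Bläser et al. [4] add summation operators to ETR and obtain the classes $\exists\mathbb R^\Sigma$ and succ-∃ℝ, the latter introduced in [22]. They satisfy

$$\mathsf{NP}\subseteq\exists\mathbb R\subseteq\exists\mathbb R^\Sigma\subseteq\mathsf{PSPACE}\subseteq\mathsf{NEXP}\subseteq\text{succ-}\exists\mathbb R .$$

What distinguishes the two classes is *variable indexing*, which lets a sum address exponentially many real variables. Without it, even product operators or succinct encodings give only PSPACE [4].

In the Boolean world, exponential sums are the basis of the theorems IP = PSPACE [13, 19] and MIP = NEXP [1]. We study what these theorems become when the messages are real numbers. The key fact is that one real number can commit a prover to exponentially many variables, so that interaction takes the place of variable indexing. Table 1 shows the outcome.

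| Verifier | One prover | Several provers |
|---|---|---|
| Turing machine | PSPACE [19] | NEXP [1] |
| additive or linear real RAM | **NEXP** | **NEXP** |
| unrestricted real RAM | **between NEXP and succ-∃ℝ** | **succ-∃ℝ** |

*Table 1. Boolean languages with interactive proofs. The bold entries are Theorem 8, Theorem 10 and Corollary 11.*

**Related Work.** Ivanov and de Rougemont [9] introduced interactive proofs over the reals. For additive verifiers and *Boolean* messages, they obtain exactly parallel polynomial time. They show that real messages give more. They also show that, with a suitable real machine constant, every Boolean language has such a proof. The idea that interaction unlocks exponentially much of the information in one real is thus theirs.

Baartse and Meer [3] ask for a Shamir-like characterization with real messages. They prove $\mathsf{PAR}_{\mathbb R}\subseteq\mathsf{IP}_{\mathbb R}\subseteq\mathsf{MA\exists\mathbb R}$, where the last class alternates real existential and Boolean universal quantifiers. For Boolean languages and verifiers without machine constants, the best lower bound we know of is PSPACE. Corollary 11 can be viewed as letting the prover choose the constant of [9] and store a proof of [1] in it. We have not found this consequence in the literature.

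Real PCP theorems are proved in [2, 20]. Recent preprints place $\exists\mathbb R$ in the counting hierarchy [14, 15].

Our protocols use the arithmetization of [1, 13]. Encoding a polynomial by its value at a large integer, and opening it by random folding, comes from the DARK commitment scheme [5]. Lemma 13 is an additive form of Pietrzak's protocol [17]. Locating a point by the signs of a few products is due to Grigoriev [8]; see also [12].

**Contributions and Structure of the Paper.**

- We give a commitment consisting of one real number, which is binding without any computational assumption (Sec. 3).
- We characterize succ-∃ℝ by interactive proofs. The second prover answers one question with one real, and no low-degree test is needed (Sec. 4).
- We characterize single-prover proofs with real messages for additive and for linear verifiers. This solves the problem of [3] in these models and raises the Boolean lower bound for general verifiers from PSPACE to NEXP (Sec. 5).
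- We show that linear real arithmetic with quantifiers under sums is NEXP-complete, even with a gap (Sec. 6).

We do not determine the exact power of one prover against an unrestricted verifier. Nor do we settle the question from [4] whether constantly many real quantifier alternations can be simulated in $\exists\mathbb R^\Sigma$.

## 2 Preliminaries

**Complexity Classes over the Reals.** We use the real RAMs of [7], without division or square roots and with only the constants $0$ and $1$. An input of size $n$ is a vector $a\in\mathbb R^n$. *Exponential* means at most $2^{\mathrm{poly}(n)}$, and logarithms are binary. For a class $\mathcal C$, let $\mathrm{BP}(\mathcal C)$ denote the Boolean languages in $\mathcal C$.

The class $\mathsf{NEXP}_{\rm real}$ is nondeterministic exponential time with real guesses, and $\mathsf{NEXP}_{\rm add}$ is the same class without real multiplication. By [4], $\mathrm{BP}(\mathsf{NEXP}_{\rm real})=\text{succ-}\exists\mathbb R$.

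We need two further classes. A set is in $\mathsf{NEXP}_{\rm sgn}$ if it is accepted by a nondeterministic exponential-time Turing machine that receives $1^n$ and may ask for the sign of $f(a)$. Here $f$ is any integer polynomial of exponential degree, written as a sum of monomials. In $\mathsf{NEXP}^1_{\rm sgn}$, the questions have degree at most one. Both classes have Boolean part NEXP, since the machine can read a Boolean input and then answer its own questions.

**Interactive Proofs.** A *verifier* is a polynomial-time real RAM with private coins that exchanges real numbers with one or several provers. Each prover knows the input. Its next number is an arbitrary function of its own conversation so far. For inputs in the language, some provers must achieve acceptance probability at least $2/3$. For other inputs, no provers may exceed $1/3$. This defines $\mathsf{IP}_{\mathbb R}$ for one prover and $\mathsf{MIP}_{\mathbb R}$ for several.

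A real value is *message-dependent* if it was received from a prover or computed arithmetically from such a value. The verifier is *linear* if it never multiplies two message-dependent values, and *additive* if it never multiplies reals at all. We write $\mathsf{IP}_{\rm lin}$, $\mathsf{IP}_{\rm add}$, and so on. Outcomes of comparisons do not count as message-dependent. Hence every verifier can receive integers in binary and process them as a Turing machine would.

All challenges are uniform in $[S]=\{1,\dots,S\}$, where $S$ is a power of two. Our errors have the form $\mathrm{poly}(n,\log S)/S$. They are at most $2^{-n}$ for a suitable $S=2^{O(n)}$.

**Succinct Systems.** We index a vector $A\in\mathbb R^{2^m}$ by strings $i\in\{0,1\}^m$, identified with the numbers $\sum_j i_j2^{j-1}$. Let $\hat A$ be the multilinear polynomial with $\hat A(i)=A_i$.

A *succinct system* is a list of pairs $(\psi_l,P_l)$. Each $P_l$ is a constant-size integer polynomial in three variables. Each $\psi_l$ is a Boolean formula in $M$ variables $z=(z^1,z^2,z^3,z^4)$, where $z^1,z^2,z^3$ have length $m$. The vector $A$ is a *solution* if

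$$P_l(A_{z^1},A_{z^2},A_{z^3})=0\quad\text{whenever }\psi_l(z)\text{ is true.}$$

Circuits can replace the formulas, because their gate values can be added to $z^4$.

Let $\tilde\psi_l$ be the usual arithmetization of $\psi_l$, and put

$$\Phi_A(z)=\sum_l\tilde\psi_l(z)\,P_l\big(\hat A(z^1),\hat A(z^2),\hat A(z^3)\big)^2 .$$

The degree of $\Phi_A$ is bounded by a number $\Delta$ polynomial in the size of the system. The vector $A$ is a solution iff $\sum_{z\in\{0,1\}^M}\Phi_A(z)=0$.

**Known Results.**

**Fact 1** ([22]; see [4, Sec. 6]). *It is succ-∃ℝ-complete to decide whether a system of equations $x=1/8$, $x+y=z$, $xy=z$, whose variable indices are computed by circuits, has a solution in $[-1/8,1/8]$.*

The range condition can be written as $64x^2+64x'^2=1$ with a fresh variable $x'$. So solvability of succinct systems is succ-∃ℝ-hard.

**Fact 2** (succinct Cook–Levin theorem, see [1]). *Let $\ell$ be a polynomial, and let membership in $W_n\subseteq\{0,1\}^{2^{\ell(n)}}$ be decidable nondeterministically in time $2^{\mathrm{poly}(n)}$. From $1^n$ one can compute in polynomial time a succinct system whose solutions are $0/1$-vectors, such that their first $2^{\ell(n)}$ entries range exactly over $W_n$.*

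The equations here are $y(1-y)=0$ and the arithmetized clauses.

**Fact 3** (sum-check [13]). *Let $\Phi$ be a real polynomial of degree at most $\Delta$ in $M$ variables. There is a public-coin protocol, whose verifier needs no access to $\Phi$, that rejects or outputs $r\in[S]^M$ and a value $v$. If $\Phi$ sums to zero over $\{0,1\}^M$, the honest prover always achieves $v=\Phi(r)$. Otherwise every prover achieves this with probability at most $M\Delta/S$.*

**Fact 4.** *Consider $E\ge2$ integer polynomials in $n$ variables, of degree at most $\delta$ and with coefficients of at most $\beta$ bits.*

1. *A Boolean combination of sign conditions on them, of size $E^{O(1)}$, can be tested for satisfiability in time $\beta^{O(1)}(E\delta)^{O(n)}$* [18, Theorem 1.1].
2. *They attain at most $(O(E\delta))^n$ sign vectors in $\{-1,1\}^E$* [21].

## 3 Variable Indexing with One Real Number

A *weight* is a sequence $t=(t_1,\dots,t_m)$ of pairs $t_j=(t_{j,0},t_{j,1})\in\mathbb R^2$. We write

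$$\langle A,t\rangle=\sum_{i\in\{0,1\}^m}A_i\prod_{j=1}^m t_{j,i_j}.$$

The pairs $t_j=(1-r_j,r_j)$ give $\hat A(r)$, and the pairs $t_j=(1,B^{2^{j-1}})$ give $\sum_iA_iB^i$. A *claim* is a triple $(y,u,t)$ with $y,u\in\mathbb R$. It is *true for $A$* if $y=u\langle A,t\rangle$.

**Protocol Open.** The input is a list of claims. For $j=m,\dots,1$:

1. For every claim $(y,u,t)$, the prover sends $y^0,y^1$. The verifier checks $y=t_{j,0}y^0+t_{j,1}y^1$.
2. The verifier sends one challenge $\rho_j$ and replaces every claim by $(y^0+\rho_jy^1,\;u,\;(t_1,\dots,t_{j-1}))$.

At the end, the verifier obtains a *final value* $c$ and checks $y=uc$ for every claim. The source of $c$ will be specified later.

Suppose all claims are true for $A$. The honest prover splits $A$ into halves $A^0,A^1$ according to the bit $i_j$. It sends the values of the claims for these halves and continues with $A^0+\rho_jA^1$. All checks pass if

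$$c=A[\rho]:=\sum_iA_i\prod_j\rho_j^{\,i_j}.$$

For soundness, fix reals $g_1,\dots,g_K$. A vector has *height at most $H$* if there is an integer $1\le D\le H$ such that $D$ times each entry is an integer combination of the $g_k$ with coefficients of absolute value at most $H$. Given $H_0\ge 1$, put $H_j=2SH_{j-1}^2$, so that $2SH_m=(2SH_0)^{2^m}$.

**Lemma 5.** *Suppose the final value always has height at most $H_0$. If no vector of height at most $H_m$ makes all claims true, then Open accepts with probability at most $m/S$.*

*Proof.* Call a list of claims with weights of length $j$ *good* if some vector in $\mathbb R^{2^j}$ of height at most $H_j$ makes all of them true. The first list is not good. If the verifier accepts, the last list is good, as witnessed by $c$. It therefore suffices to show that, after a message passing step 1, at most one challenge turns a list that is not good into a good one.

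Suppose that two challenges $\rho\ne\rho'$ give good lists, with witnesses $A',A''$ and denominators $D',D''$. Put

$$A^0=\frac{\rho A''-\rho'A'}{\rho-\rho'},\qquad A^1=\frac{A'-A''}{\rho-\rho'}.$$

Fix a claim, and let $t'=(t_1,\dots,t_{j-1})$. We have

$$y^0+\rho y^1=u\langle A',t'\rangle,\qquad y^0+\rho'y^1=u\langle A'',t'\rangle.$$

Solving gives $y^0=u\langle A^0,t'\rangle$ and $y^1=u\langle A^1,t'\rangle$. By step 1, the claim is true for $A=(A^0,A^1)$. The denominator $|\rho-\rho'|D'D''$ shows that $A$ has height at most $2SH_{j-1}^2$. So the old list was good. ∎

We call $B$ *binding* if $A\mapsto\sum_iA_iB^i$ is injective on the vectors of height at most $H_m$. The second part of the next lemma says that most numbers in a fixed list are binding, whatever the $g_k$ are.

**Lemma 6.** *Let $G=2H_m^2$.*

1. *If $K=1$ and $g_1=1$, then every integer $B>G$ is binding.*
2. *Let $C=(KG)^K$ and $\gamma=\log(KC)$, and let $b$ be an integer with $2^b>2(m+\gamma)$. For all $g_1,\dots,g_K$, the number $B=2^{e2^b}$ is binding for all but at most $K^22^m$ positive integers $e$.*

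*Proof.* Let $\Lambda$ be the finite set of nonzero reals that are integer combinations of the $g_k$ with coefficients bounded by $G$. Suppose $B$ is not binding. Subtracting two colliding vectors and clearing denominators gives

$$\sum_{i<2^m}\lambda_iB^i=0,\qquad\lambda_i\in\Lambda\cup\{0\}\text{ not all zero.}\tag{1}$$

In part 1, the $\lambda_i$ are integers with $|\lambda_i|\le B-1$. The highest nonzero term then exceeds the sum of the others in absolute value, contradicting (1).

For part 2, we first show that $K$ intervals of length $\gamma$ cover $\{\log|\lambda|:\lambda\in\Lambda\}$. Otherwise, greedy covering from below yields $\mu_1,\dots,\mu_{K+1}\in\Lambda$ with $|\mu_{l+1}|>KC|\mu_l|$. Their $K+1$ coefficient vectors lie in $\mathbb Z^K$. By Cramer's rule, they satisfy a nontrivial integer relation with coefficients bounded by $K!\,G^K\le C$. The $\mu_l$ satisfy the same relation. But its last nonzero term exceeds the sum of the others, a contradiction.

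Now, the two largest terms of (1) differ in absolute value by a factor of at most $2^m$. Let $i>i'$ be their indices. Let $x,x'$ be the left endpoints of intervals containing $\log|\lambda_i|$ and $\log|\lambda_{i'}|$. Then

$$|x-x'+(i-i')\,e\,2^b|\le m+\gamma .$$

Since $2^b>2(m+\gamma)$, each triple $(x,x',i-i')$ admits at most one $e$. There are at most $K^22^m$ triples. ∎

**Protocol Check.** The input is a succinct system and a number $B$. The honest prover holds a solution $A$.

1. The prover sends $V$, honestly $\sum_iA_iB^i$.
2. The parties run the sum-check for $\Phi_A$, with output $r,v$. The prover sends $v_1,v_2,v_3$, and the verifier checks $v=\sum_l\tilde\psi_l(r)P_l(v_1,v_2,v_3)^2$.
3. The prover sends the values $y$ for any *additional claims*, whose $u$ and $t$ the verifier prescribes.
4. The parties run Open on the additional claims together with
$$V=\sum_iA_iB^i,\quad v_1=\hat A(r^1),\quad v_2=\hat A(r^2),\quad v_3=\hat A(r^3).$$

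**Lemma 7.** *Suppose $B$ is binding and the final value always has height at most $H_0$. For every $V$ there is a vector $A^*$ with the following property. Except with probability $(m+M\Delta)/S$, the verifier accepts only if $A^*$ is a solution and all additional claims are true for $A^*$.*

*Proof.* If no vector of height at most $H_m$ has the value $V$, Lemma 5 applies and any $A^*$ will do. Otherwise let $A^*$ be the unique such vector. It is fixed before step 2.

Suppose $A^*$ is not a solution. By Fact 3, except with probability $M\Delta/S$, step 2 rejects or one of $v_1,v_2,v_3$ is wrong for $A^*$. If any claim in step 4 is false for $A^*$, then by uniqueness no vector of height at most $H_m$ makes all claims true. Lemma 5 then applies. ∎

## 4 Interactive Characterization of succ-∃ℝ

**Theorem 8.** *We have $\mathrm{BP}(\mathsf{MIP}_{\mathbb R})=\text{succ-}\exists\mathbb R$. Every language in this class has a two-prover protocol with perfect completeness and error $2^{-n}$ in which the second prover receives one bit string and returns one real number.*

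In the terminology of Kalai and Raz [10], this is an interactive PCP with one query. The upper bound follows from the next lemma, which also serves in Section 5.

**Lemma 9.** *The following inclusions hold:*

$$\mathsf{MIP}_{\mathbb R}\subseteq\mathsf{NEXP}_{\rm real},\qquad\mathsf{MIP}_{\rm add}\subseteq\mathsf{NEXP}_{\rm add}\subseteq\mathsf{NEXP}^1_{\rm sgn},\qquad\mathsf{MIP}_{\rm lin}\subseteq\mathsf{NEXP}_{\rm sgn}.$$

*Proof idea:* Guess the conversations for all coin sequences. If the verifier is linear, the guesses can be taken from a vertex of a polyhedron. The proof is in Appendix A.1.

*Proof of Theorem 8.* By Fact 1, it suffices to give a protocol for the solvability of a succinct system. Set $K=S^m$ and $H_0=1$. The number $\gamma$ of Lemma 6 is exponential, so we can take $b$ polynomial.

The verifier chooses $e\in[SK^22^m]$ at random and tells it to the first prover. It computes $B=2^{e2^b}$ and the numbers $B^{2^{j-1}}$ by repeated squaring. As $e$ has polynomially many bits, this takes polynomial time.

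It then runs Check with the first prover, without additional claims. To obtain the final value, it sends $\rho=(\rho_1,\dots,\rho_m)$ to the second prover. If $A$ is a solution, the second prover answers $A[\rho]$, and the verifier always accepts.

Suppose there is no solution. The strategy of the second prover is a table of $K$ reals $g_1,\dots,g_K$, one for each question. The table does not depend on $e$, and every final value has height at most $1$ with respect to it. By Lemma 6, $B$ is binding except with probability $1/S$. By Lemma 7, the verifier accepts with probability at most $(1+m+M\Delta)/S$. ∎

## 5 Shamir's Theorem with Real Messages

We now remove the second prover. In its place, we require the final value to be a short integer.

**Theorem 10.** *On real inputs,*

$$\mathsf{IP}_{\rm add}=\mathsf{MIP}_{\rm add}=\mathsf{NEXP}_{\rm add}=\mathsf{NEXP}^1_{\rm sgn},\qquad\mathsf{IP}_{\rm lin}=\mathsf{MIP}_{\rm lin}=\mathsf{NEXP}_{\rm sgn}.$$

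*The single-prover protocols have public coins, perfect completeness and error $2^{-n}$.*

Taking Boolean parts and using Theorem 8 gives:

**Corollary 11.** $\mathsf{NEXP}=\mathrm{BP}(\mathsf{IP}_{\rm add})=\mathrm{BP}(\mathsf{IP}_{\rm lin})\subseteq\mathrm{BP}(\mathsf{IP}_{\mathbb R})\subseteq\text{succ-}\exists\mathbb R$.

Theorem 10 also contains the inclusion $\mathsf{PAR}_{\mathbb R}\subseteq\mathsf{IP}_{\mathbb R}$ of [3], because circuits of polynomial depth test only polynomials of exponential degree. Machine constants can be treated as further inputs.

The proof needs two lemmas. An accepting computation makes exponentially many sign tests on the input, and the first lemma reduces their number to a polynomial.

**Lemma 12.** *Let $L\in\mathsf{NEXP}_{\rm sgn}$. There are polynomially bounded $s=s(n)$ and $d=d(n)$, and sets $\mathcal C_n$ of tuples $(p_1,\dots,p_s,q_1,\dots,q_s)$ of integer polynomials in $n$ variables, such that:*

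1. *All degrees are below $2^d$, and all coefficients have absolute value below $2^{2^d}$.*
2. *Membership in $\mathcal C_n$ is decidable nondeterministically in time $2^{\mathrm{poly}(n)}$.*
3. *A point $a\in\mathbb R^n$ is in $L$ iff some tuple in $\mathcal C_n$ has $p_k(a)=0$ and $q_k(a)>0$ for all $k$.*

*If $L\in\mathsf{NEXP}^1_{\rm sgn}$, all these polynomials can be taken of degree at most one.*

*Proof idea:* A few products of the tested polynomials separate one sign vector from all others. In degree one, we use a simplicial cone around the input. The proof is in Appendix A.2.

**Lemma 13.** *An additive verifier can check an equation $y'=2^{2^l}y$ in $l$ rounds, with perfect completeness and error $l/S$.*

*Proof.* For $l=0$, check $y'=y+y$. Otherwise let $\kappa=2^{2^{l-1}}$. The prover sends $\mu$, honestly $\kappa y$. The verifier sends a challenge $\rho$ and continues with the equation

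$$\mu+\rho y'=\kappa\,(y+\rho\mu).$$

Multiplication by $\rho$ is done by doubling and adding.

Put $\eta_1=\mu-\kappa y$ and $\eta_2=y'-\kappa\mu$. The old equation has error $\eta_2+\kappa\eta_1$, and the new one has error $\eta_1+\rho\eta_2$. If the former is nonzero, the latter vanishes for at most one $\rho$. ∎

*Proof of Theorem 10.* By Lemma 9, it remains to show $\mathsf{NEXP}_{\rm sgn}\subseteq\mathsf{IP}_{\rm lin}$ and $\mathsf{NEXP}^1_{\rm sgn}\subseteq\mathsf{IP}_{\rm add}$.

*Encoding.* Take $\mathcal C_n$ from Lemma 12. By padding with $p_k=0$ and $q_k=1$, we may assume that $s$ is a power of two. We let a $0/1$-array $w$ encode the $2s$ polynomials

$$F_k(x)=\sum_{\varepsilon\in\{0,1\}}\ \sum_{\alpha\in\{0,\dots,2^d-1\}^n}\ \sum_{\beta=0}^{2^d-1}(-1)^\varepsilon\,w_{k,\varepsilon,\alpha,\beta}\;2^\beta x^\alpha .$$

The index $(k,\varepsilon,\alpha,\beta)$ has polynomially many bits, say $\ell$. Apply Fact 2 to the arrays that encode a tuple in $\mathcal C_n$.

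If $w$ is the initial part of $A$, then $F_k(a)=\langle A,t\rangle$ for the weight with the following pairs. Bits within a number are counted from $0$.

| Index bit | Pair |
|---|---|
| a bit of $k$ | $(1,0)$ or $(0,1)$, selecting $k$ |
| $\varepsilon$ | $(1,-1)$ |
| bit $l$ of $\alpha_\nu$ | $(1,a_\nu^{2^l})$ |
| bit $l$ of $\beta$ | $(1,2^{2^l})$ |
| a bit after the first $\ell$ | $(1,0)$ |

*The linear protocol.* Set $K=1$, $g_1=1$ and $H_0=(S+1)^m$. Choose a polynomially bounded $b$ such that $B=2^{2^b}>2H_m^2$. By Lemma 6, $B$ is binding.

Run Check with the $2s$ values $F_k(a)$ as additional claims. The verifier tests that the first $s$ claimed values are zero and that the others are positive. The prover must send the final value in binary, as an integer in $[0,H_0]$. It must also send all numbers of step 2 in binary, with a fixed polynomial length.

An honest prover can comply, because $A$ is a $0/1$-vector. Indeed, $\Phi_A$ then has integer coefficients, the sum-check messages have polynomially many bits, and $0\le A[\rho]\le H_0$. So inputs in $L$ are always accepted.

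Step 2 is now a Boolean computation. Elsewhere, messages are multiplied only by weights and by integers given in binary. Hence the verifier is linear.

Let $a\notin L$. If the vector $A^*$ of Lemma 7 is a solution, it encodes a tuple in $\mathcal C_n$, and $a$ violates the sign conditions of that tuple. So the verifier's sign tests pass only if some additional claim is false for $A^*$. By Lemma 7, the acceptance probability is at most $(m+M\Delta)/S$.

*The additive protocol.* Now every $F_k$ has degree at most one. We split the claim for $F_k(a)$ into $n+1$ claims, one for each monomial $1,a_1,\dots,a_n$. The monomial becomes the factor $u$, and its exponent vector $\alpha$ is selected by pairs $(1,0)$ and $(0,1)$. The verifier adds the $n+1$ claimed values before testing the sign.

Every remaining multiplication is by an integer known in binary or by a number $2^{2^l}$ with $l$ polynomially bounded. This includes the weights $B^{2^{j-1}}$. Products of the first kind are computed by doubling and adding. Products of the second kind are supplied by the prover and checked by Lemma 13.

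As long as all supplied products are correct, the run is a run of the protocol just analyzed. The first wrong product survives its check with probability at most $\mathrm{poly}(n,\log S)/S$. ∎

The restriction to linear verifiers in Theorem 10 cannot be dropped. The example and the degree argument follow Cucker [6].

**Proposition 14.** $\mathsf{IP}_{\rm lin}\subsetneq\mathsf{IP}_{\mathbb R}$.

*Proof.* Let $L$ consist of all $a\in\mathbb R^n$, $n\ge2$, with $a_1>0$ and $a_2=a_1^{2^{2^n}}$. Running Lemma 13 in the multiplicative group of positive reals shows $L\in\mathsf{IP}_{\mathbb R}$.

Suppose $L\in\mathsf{NEXP}_{\rm sgn}$. For each $n$, only finitely many nonzero polynomials can be queried. Each $a\in L$ is a zero of one of them, since otherwise a whole neighborhood of $a$ would be accepted. Their product is therefore divisible by the irreducible polynomial $x_2-x_1^{2^{2^n}}$. So one of them has degree at least $2^{2^n}$, which is impossible for large $n$. ∎

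## 6 ETR with Quantifiers under the Summation Operator

In the problem $\Sigma$-ETR of [4], all real variables are quantified in front of the sums. We now let a real variable depend on the summation variables to its left.

**Definition 15.** Let $\varphi$ be a quantifier-free ETR formula in tuples of real variables $x_1,\dots,x_k$ and summation variables $e_1,\dots,e_k$. Let $[\varphi]\in\{0,1\}$ be its truth value, and put

$$\mathrm{val}(\varphi)=\max_{x_1}\sum_{e_1=0}^1\ \max_{x_2}\sum_{e_2=0}^1\cdots\max_{x_k}\sum_{e_k=0}^1\,[\varphi].$$

The problem *nested $\Sigma$-ETR* asks whether $\mathrm{val}(\varphi)$ is at least a given integer.

With Boolean $x_j$, this is stochastic satisfiability, which is PSPACE-complete [16].

**Theorem 16.** *Nested $\Sigma$-ETR is in succ-∃ℝ. For formulas without multiplication it is NEXP-complete, and it is NEXP-hard even to distinguish $\mathrm{val}(\varphi)=2^k$ from $\mathrm{val}(\varphi)\le2^{k-1}$.*

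*Proof.* For membership, guess $x_j$ for every choice of $e_1,\dots,e_{j-1}$ and evaluate all $2^k$ cases. Without multiplication, this is an additive computation, and $\mathrm{BP}(\mathsf{NEXP}_{\rm add})=\mathsf{NEXP}$.

For hardness, take the additive protocol of Theorem 10 for an NEXP-complete language. Its messages follow a fixed schedule, and all tests can be postponed to the end. Let $e_1,\dots,e_{k-1}$ be the public coins, and let the tuples $x_j$ hold the prover's messages. The variable $e_k$ is unused.

We write the tests as a formula, placing auxiliary variables in $x_k$. Boolean computations are expressed gate by gate with $0/1$-variables. The product $v$ of a bit $\beta$ and a real $y$ is expressed by

$$(\beta=0\wedge v=0)\vee(\beta=1\wedge v=y).$$

Products with binary integers follow by doubling and adding. The resulting formula has polynomial size and no multiplication. The number $\mathrm{val}(\varphi)/2^k$ is the best acceptance probability of a prover, which is either $1$ or at most $1/2$. ∎

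## 7 Discussion

Bläser et al. [4] ask whether succ-∃ℝ is larger than NEXP. By Theorems 8 and 10, this is the case exactly if a second prover and real multiplication together help on Boolean inputs. If $\exists\mathbb R=\mathsf{NP}$, their translation theorem makes all classes in Corollary 11 equal.

One prover against an unrestricted verifier remains the open case. In Theorem 8, the second prover only guarantees that one real number does not depend on the exponent $e$. Can a single prover give such a guarantee? A first test case is the $2^n$-th iterate of $x\mapsto x^2+c$. For $c=0$, Proposition 14 verifies it through the group law. Is there a single-prover protocol for general $c$?

## A Technical Details and Proofs

### A.1 Proofs of Section 4

*Proof of Lemma 9.* For each of the exponentially many coin sequences, guess all numbers sent by the provers and run the verifier. Check that, whenever a prover has seen the same conversation in two runs, it sends the same next number. Guesses that pass this check are exactly those arising from prover strategies. Accept if more than half of the runs accept. This proves $\mathsf{MIP}_{\mathbb R}\subseteq\mathsf{NEXP}_{\rm real}$ and $\mathsf{MIP}_{\rm add}\subseteq\mathsf{NEXP}_{\rm add}$.

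For the other two inclusions, we eliminate the real guesses as in [11]. Let $x$ be the vector of all guessed reals. A Turing machine guesses the sign of every compared difference and follows the computation symbolically. It obtains exponentially many equations and strict inequalities that are affine in $x$:

- For a linear verifier, the coefficients are integer polynomials in $a$. They have exponential degree and bit size, since each run has polynomial length.
- For an $\mathsf{NEXP}_{\rm add}$ machine, the coefficients of $x$ are integers and the constant terms have degree at most one in $a$. All bit sizes are exponential.

Suppose the system is solvable at $a$. Write $x=x^+-x^-$ with $x^\pm\ge0$, and replace every inequality $f>0$ by $f\ge\epsilon$, where $0\le\epsilon\le1$. The resulting polyhedron lies in an orthant. So the maximum of $\epsilon$, which is positive, is attained at a vertex.

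By Cramer's rule, the coordinates of this vertex are quotients of determinants of exponential order, with a common denominator. These determinants are integer polynomials in the $n$ inputs, of exponential degree and bit size. They can therefore be written down in exponential time. In the additive case, the denominator is an integer and the numerators have degree at most one.

The Turing machine guesses these polynomials. By sign queries, it checks that the denominator is nonzero at $a$ and that all constraints hold. In the additive case, the queries have degree at most one. ∎

### A.2 Proofs of Section 5

*Proof of Lemma 12.* The *cell* of a tuple is the set where all $p_k$ vanish and all $q_k$ are positive. Let $\mathcal C_n$ consist of the tuples, within the stated size and degree bounds, whose cell lies in a set

$$X=\{x\in\mathbb R^n:\operatorname{sgn}f_i(x)=\sigma_i\text{ for all }i\},$$

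where $f_1,\dots,f_E$ are the queries and $\sigma_1,\dots,\sigma_E$ the answers on some accepting path of the machine for $L$.

To test membership, guess the path and check the containment by Fact 4(1). This takes exponential time, since there are only $n$ variables. Every such cell lies in $L$. It remains to show that every $a\in L$ lies in a cell, for suitable $s$ and $d$. Fix an accepting path with $a\in X$. After negating some $f_i$, we may assume $\sigma_i\in\{0,1\}$.

*General case.* Let $I=\{i:\sigma_i=1\}$, and put

$$p_1=\sum_{i\notin I}f_i^2,\qquad q_1=\prod_{i\in I}f_i^2.$$

Where $p_1=0$ and $q_1>0$, the $f_i$ with $i\notin I$ vanish, and the others have a sign vector in $\{-1,1\}^I$. By Fact 4(2), at most $2^{s_0}$ such vectors occur, with $s_0$ polynomial in $n$.

For a uniformly random $T\subseteq I$, the product $\prod_{i\in T}f_i$ is positive at $a$. On each sign vector containing a $-1$, it is negative with probability $1/2$. By a union bound, some $s_0+1$ such products exclude all of these vectors. We add them as further $q_k$. The resulting cell contains $a$ and lies in $X$, and all degrees and bit sizes are exponential.

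*Degree one.* Regard the $f_i$ as linear forms on $\mathbb R^{n+1}$, evaluated at $\bar a=(1,a)$. Add the coordinate forms to the list, negated where necessary, with their signs at $\bar a$. The conditions $f_i=0$ for $\sigma_i=0$ and $f_i\ge0$ for $\sigma_i=1$ now define a pointed cone containing $\bar a$.

By Carathéodory's theorem, $\bar a=\sum_j\lambda_jv_j$ with all $\lambda_j>0$, where the $v_j$ are linearly independent and span extreme rays. By Cramer's rule, they can be chosen integral with exponential bit size. If $\sigma_i=0$, then $f_i(v_j)=0$ for all $j$. If $\sigma_i=1$, then $f_i(v_j)\ge0$ for all $j$, and one inequality is strict because $f_i(\bar a)>0$. So every positive combination of all the $v_j$ has the signs $\sigma_i$.

Complete the $v_j$ to a basis by unit vectors, and scale the dual basis by a positive integer to make it integral. The positive combinations of the $v_j$ are exactly the points where the forms dual to the $v_j$ are positive and the other forms vanish. Setting the first coordinate to $1$ gives the required $n+1$ conditions. ∎
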